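\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sA}{\mathsf A}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\sM}{\mathsf M}
\newcommand{\Ng}{N_{\mathrm g}}
\newcommand{\av}[1]{\langle #1\rangle}
\title{The sign and size of curvature transport\\ in stochastic gradient dynamics with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

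\begin{document}
\maketitle

\begin{abstract}
An exact identity of Itin relates the failure of the harmonic fluctuation relation in learning with momentum to curvature transport, the mean change of the curvature along an update. The terms of that identity have to be measured along the trajectory, and it was left open what sets their sign and size. We answer this question near a smooth minimum at large batch size $B$, for every stable learning rate and every memory parameter. The transport equals $B^{-2}$ times an explicit coefficient, with an error $O(B^{-5/2+\delta})$. The coefficient is built from derivatives of the loss and moments of the noise at the minimum. The noise may be anisotropic, skewed and state dependent, and scale-invariant groups with weight decay are included. The first correction to the fluctuation relation follows without a closure assumption. We then prove a sharp sign law for the part of the transport that comes from the coupling of modes. It is nonpositive for all cubic anharmonicities and all stable hyperparameters if and only if the noise covariance commutes with the Hessian and does not decrease with the curvature. For commuting noise, scale invariance adds a strictly negative term. For one invariant group with a generic spectrum and long memory, this term dominates whatever the noise law.
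\end{abstract}

\noindent\textbf{Keywords:} Fluctuation phenomena; Stochastic processes; Heat conduction; Machine learning.

\section{Introduction}

Recent measurements on normalized networks pose a definite problem for the theory of learning at finite step size. Itin \cite{itin} found that, with gradient memory, the mean-gradient power falls below its harmonic value by up to about 40\%. He accounted for the deficit with an exact identity. Its terms are the curvature transport, a mixed gradient--memory correlation and finite-step remainders. The transport was negative in his convolutional networks. In teacher--student networks it had a negative geometric part and a positive anharmonic part. The identity predicts none of these signs, and the first open question of \cite{itin} asks what determines the transport.

One case of the sign is known. The revised version of that paper \cite{itin2} treats additive isotropic Gaussian noise. It shows that the mean trapezoidal error of the loss, which approximates the transport, is a negative multiple of the irreversibility rate. The argument belongs to the theory of entropy production by numerical integrators \cite{katsoulakis}. It gives no value for the transport, and it depends on isotropy. Minibatch noise is strongly anisotropic and tends to grow with the curvature \cite{kunin,zhang}.

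Other descriptions of the stationary state do not supply the missing quantity. The covariance for quadratic losses is known at finite step \cite{liu}, but there the transport vanishes. Stationary fluctuation identities \cite{yaida} relate averages without evaluating them. Moment expansions without memory \cite{dieuleveut,li} are taken at small step, as is the Gaussian limit with memory in \cite{lee}. The finite-step moment equations of \cite{schmid} discard third cumulants. To leading order, however, the transport is a third moment of the update.

Our first result is an exact fluctuation relation from which the memory has been eliminated (Proposition~\ref{prop:exact}). The mixed term becomes a quadrature error, odd under time reversal. The second result evaluates every term of this relation at large batch size and fixed step (Theorem~\ref{thm:main}). It turns the decomposition of \cite{itin} into a prediction. Its proof also shows that the spectral equation of state, obtained there as an approximation, is asymptotically exact (Lemma~\ref{lem:confine}).

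The third result is the sign law (Theorem~\ref{thm:sign}). Its mechanism is heat conduction. If the noise grows with the curvature, the sharp modes are the hot ones. The cubic terms of the loss pass their energy to flatter modes, which lowers the curvature seen by the update. This picture is the three-wave kinetics of Peierls and of weak turbulence \cite{peierls,zakharov}. Perturbation theories of driven oscillator systems are developed in \cite{lefevere,dymov}. Kinetic theory needs weak damping and resonant frequencies. The inequality proved here holds for the discrete update, at any damping and up to the stability threshold, and its hypothesis cannot be weakened. Finally, we compute the geometric part of the transport. This gives the first-order effect of weight decay with memory, for which \cite{itin} reports having no closed form.

Section~\ref{sec:setting} fixes the dynamics, and Section~\ref{sec:exact} derives the exact relation. Section~\ref{sec:law} states the large-batch law. Sections~\ref{sec:sign} and~\ref{sec:geo} determine the signs. The longer proofs are in the appendices.

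\section{Stochastic dynamics and observables}\label{sec:setting}

\paragraph{Scale-invariant groups.} The parameters are $\theta=(w_1,\dots,w_{\Ng},\psi)\in\mathbb R^d$, where $\Ng=0$ is allowed. The loss $\cL(\theta;\mathsf z)$ of an example $\mathsf z$ is unchanged when a group $w_a$ is multiplied by a positive number. The model is \emph{fully invariant} if $\psi$ is absent. Let $P_a$ be the coordinate projector on group $a$, and let $r_a=\|w_a\|$. Write $L=\E\cL$, $g=\nabla L$ and $H=\nabla^2L$. Euler's relation and its first two derivatives give
\begin{equation}\label{eq:euler}
w_a\cdot\nabla\cL=0,\qquad Hw_a=-P_ag,\qquad \nabla^3L[w_a,\cdot,\cdot]=-(P_aH+HP_a).
\end{equation}

\paragraph{Dynamics.} Each step draws $B$ independent examples. Their mean gradient is $g_t+\xi_t$, where $g_t=g(\theta_t)$ and $\xi_t$ has conditional mean zero and covariance $\Sigma(\theta_t)$. As in \cite{itin},
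\[
m_{t+1}=\beta m_t+(1-\beta)(g_t+\xi_t),\qquad \theta_{t+1}=(1-\gamma)\theta_t-\eta m_{t+1},
\]
with $0\le\beta<1$ and $\gamma=\eta\lambda$. Put
\[
\alpha=\eta(1-\beta),\quad \ell=\gamma(1-\beta),\quad q=\beta(1-\gamma),\quad \kappa=\frac{1-\beta}{1+\beta},\quad \kappa_q=\frac{1-q}{1+q}.
\]
The displacement $v_t=\theta_{t+1}-\theta_t$ then obeys
\begin{equation}\label{eq:eom}
v_t=qv_{t-1}-\alpha(g_t+\xi_t)-\ell\theta_t .
\end{equation}
The scalar product with $w_{a,t}$ gives a recursion for $\Delta_{a,t}=r_{a,t+1}^2-r_{a,t}^2$:
\begin{equation}\label{eq:radial}
\Delta_{a,t}=q\Delta_{a,t-1}+\|P_av_t\|^2+q\|P_av_{t-1}\|^2-2\ell r_{a,t}^2 .
\end{equation}

\paragraph{Observables.} Brackets denote a stationary average or an average over a time window. Let $G=\av{\|g\|^2}$, $B_H=\av{g^\top Hg}$ and $\Xi_H=\av{\Tr\Sigma H}$. The quantities studied in \cite{itin} are
\begin{gather*}
\cA_t=v_t^\top(H_{t+1}-H_t)v_t,\qquad \mathcal D_H=\av{m_{t+1}^\top(H_{t+1}-H_t)m_{t+1}},\\
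\rho_H=\frac{2\av{\cA}}{\av{v_t^\top H_tv_t}},\qquad c=\frac{2G}{\eta(\Xi_H+\kappa B_H)} .
\end{gather*}
At zero decay $\av\cA=\eta^2\mathcal D_H$, and we call both the transport. The harmonic fluctuation--dissipation relation is $c=1$.

\section{An exact relation without the mixed term}\label{sec:exact}

For a function $f$ of the parameters, define the quadrature errors
\begin{align*}
J_f&=6[\nabla f(\theta_t)+\nabla f(\theta_{t+1})]\cdot v_t-12[f(\theta_{t+1})-f(\theta_t)],\\
\cE&=\tfrac12v_t^\top(H_t+H_{t+1})v_t-(g_{t+1}-g_t)\cdot v_t .
\end{align*}
The observable $J_L$ appears in \cite{itin2}. We also apply $J$ to $\cG=\frac12\|g\|^2$, whose gradient is $Hg$.

\begin{proposition}[Fluctuation relation in pair observables]\label{prop:exact}
Let $\gamma=0$, or let the model be fully invariant. In a stationary state with finite moments,
\begin{multline}\label{eq:exact}
2\alpha(1-q)\Big(1+\frac{\ell}{1+q}\Big)G-\alpha^2(\Xi_H+\kappa_qB_H)\\
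=\frac{1+q^2}{2}\av\cA-\frac{(1-q)^2}{6}\av{J_L}-\frac{q}{3(1+q)}\av{\alpha J_\cG-\ell J_L}-(1-q^2)\av\cE .
\end{multline}
\end{proposition}

\begin{proof}
Stationarity gives $\av{\nabla f(\theta_t)\cdot(v_t+v_{t-1})}=\av{J_f}/6$. Multiply \eqref{eq:eom} by $g_t$ and by $H_tg_t$. When $\ell\neq0$, use $\theta\cdot g=0$ and $H\theta=-g$. For $Y=\av{g_t\cdot v_{t-1}}$ and $Y_H=\av{H_tg_t\cdot v_{t-1}}$ this gives
\[
(1+q)Y=\alpha G+\tfrac16\av{J_L},\qquad (1+q)Y_H=\alpha B_H-\ell G+\tfrac16\av{J_\cG},
\]
and also $\av{(g_{t+1}-g_t)\cdot v_t}=(1-q)Y+\alpha G$. Let $K_-=\av{v_t^\top H_tv_t}$ and $K_+=\av{v_t^\top H_{t+1}v_t}$. By the definitions of $\cA$ and $\cE$,
\[
K_\pm=(1-q)Y+\alpha G+\av\cE\pm\tfrac12\av\cA .
\]
Inserting \eqref{eq:eom} into $K_-$ gives
\[
K_-=q^2K_++\alpha^2(B_H+\Xi_H)-2q\alpha Y_H+2q\ell Y-2\alpha\ell G .
\]
Substitute the expressions for $K_\pm$, $Y$ and $Y_H$.
\end{proof}

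All observables on the right of \eqref{eq:exact} except $\cE$ are odd under exchange of the two states. At zero decay the equation for $Y_H$ identifies the mixed term of \cite{itin}:
\[
\av{g^\top Hm_t}+\kappa B_H=-\frac{\av{J_\cG}}{6\eta(1+\beta)} .
\]
Like the transport, it vanishes for a reversible pair law.

\section{The large-batch law}\label{sec:law}

\subsection{The harmonic reference process}

We keep $\eta$, $\beta$ and the model fixed and let $B\to\infty$ with $\gamma=\gamma_0/B$. This scaling keeps the radii of order one. Without invariant groups, a fixed decay is covered too. By \eqref{eq:eom} it is equivalent to $\gamma_0=0$ with the loss $\cL+\frac\lambda2\|\theta\|^2$, the memory parameter $q$ and the same $\alpha$, and $\cA$ is unchanged.

We make two local assumptions at a point $\theta_*$.
\begin{itemize}
\item[(A1)] On a closed ball $\mathcal U$ about $\theta_*$ that avoids the sets $w_a=0$, the loss $\cL(\cdot\,;\mathsf z)$ is $C^6$. Its $C^6$ norm has finite moments of all orders.
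\item[(A2)] The gradient $g(\theta_*)$ vanishes. The kernel of $\sH=H(\theta_*)$ is spanned by the vectors $w_{*a}$. The other eigenvalues $h_k$ have edge ratios $R_k=\kappa\eta h_k/2\in(0,1)$.
\end{itemize}
We call the kernel \emph{radial}, with projector $\Pi$, and its orthogonal complement \emph{tangent}. Components refer to an orthonormal eigenbasis $(e_k)$ of $\sH$, with $R_k=0$ for radial modes.

Let $\sT$ and $\sU$ be the third and fourth derivatives of $L$ at $\theta_*$. Let $\sS\ne0$ and $\sM$ be the covariance and the third central moment of $\nabla\cL(\theta_*;\mathsf z)$. Let $\sS'_{ijk}=\partial_i\operatorname{Cov}(\partial_j\cL,\partial_k\cL)$ at $\theta_*$. By \eqref{eq:euler}, $\sS$ vanishes on the radial directions.

The reference is the stationary tangent process
\begin{equation}\label{eq:linear}
V_t=\beta V_{t-1}-\alpha(\sH X_t+\zeta_t),\qquad V_t=X_{t+1}-X_t,
\end{equation}
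with independent centred $\zeta_t$ of covariance $\sS$. With $p_k=1-2R_k$, the homogeneous equation of mode $k$ is
\begin{equation}\label{eq:rec}
y(n+1)=(1+\beta)p_k\,y(n)-\beta\,y(n-1).
\end{equation}
Let $\Gamma_k$ be its solution with $\Gamma_k(0)=0$ and $\Gamma_k(1)=1$. Let $u_k$ be its solution with $u_k(-1)=-1$ and $u_k(0)=1$. The response of the displacement to a kick is the diagonal matrix $D(n)$ with entries $D_k(n)=\Gamma_k(n+1)-\Gamma_k(n)$. It decays exponentially, also on radial modes, where it equals $\beta^n$. Define
\begin{equation}\label{eq:K}
\Phi=\E V_tV_t^\top,\qquad K_{jk}(n)=\E V_{j,t}X_{k,t-n}=\alpha^2\sS_{jk}\sum_{m\ge0}D_j(n+m)\Gamma_k(m).
\end{equation}
The diagonal entries are
\begin{equation}\label{eq:diag}
\Phi_k:=\Phi_{kk}=4R_k\,\E X_k^2=\frac{\alpha^2\sS_{kk}}{(1-\beta^2)(1-R_k)},\qquad K_{kk}(n)=-\tfrac12\Phi_k\,u_k(n).
\end{equation}
The first formula is the known mode variance \cite{liu,itin}. The second holds because $K_{kk}$ solves \eqref{eq:rec} for $n\ge0$ and $K_{kk}(-1)=-K_{kk}(0)=\Phi_k/2$. The normalized autocorrelation of $V_k$ is therefore $\varphi_k(\pm n)=\frac12[u_k(n)-u_k(n-1)]$ for $n\ge0$. Its spectral density is positive except at frequency zero.

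\subsection{Confinement and the equation of state}

Rescaling the groups of $\theta_*$ gives a family of critical points, labelled by $(r_a^2)_a$. Each has its own matrix $\Phi$. On this family put
\[
F_a=\kappa^{-1}\Tr(P_a\Phi)-2\gamma_0r_a^2 .
\]
\begin{itemize}
\item[(A3)] If $\Ng\ge1$, then $\gamma_0>0$ and $F=0$ at $\theta_*$. The Jacobian $\mathsf J=(\partial F_a/\partial r_{a'}^2)$ there has eigenvalues with negative real parts.
\end{itemize}
For a fully invariant model with one group, $F=0$ reads $2\gamma_0r^2=\eta^2\sum_k\sS_{kk}/(1-R_k)$. For isotropic noise this is the spectral equation of state of \cite{itin}. Since $\sS_{kk}$ and $R_k$ scale as $r^{-2}$, the condition on $\mathsf J$ is then automatic.

We start at $\theta_{-1}=\theta_0=\theta_*$ and observe $\cN$ steps, where $B^2\le\cN\le B^{k_0}$ for an arbitrary fixed $k_0$. Let $\Omega$ be the event that the trajectory stays in $\mathcal U$. From now on $\av Y=\cN^{-1}\sum_{t<\cN}\E[Y_t\mathbf 1_\Omega]$. No global stationary law is assumed.

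\begin{lemma}[Confinement]\label{lem:confine}
Assume (A1)--(A3). For all $\delta,k>0$, with probability $1-O(B^{-k})$,
\[
\|\theta_t-\theta_*\|\le B^{-1/2+\delta}\quad\text{and}\quad\|\Pi v_t\|\le B^{-1+\delta}\qquad\text{for all }t\le\cN .
\]
\end{lemma}

The proof is in Appendix~\ref{app:proofs}. Convergence of the norm was shown earlier under a hypothesis on the gradient norm along the trajectory \cite{wan}, and in a small-step diffusion limit \cite{liwangyu}.

\subsection{Transport and the fluctuation ratio}

Define the symmetric three-tensor
\begin{equation}\label{eq:mu}
\mu=\operatorname{Sym}\sum_{n\ge0}\Big[-3\alpha\,(D\otimes K\otimes K)\,\sT+3\alpha^2(K\otimes D\otimes D)\,\sS'-\alpha^3(D\otimes D\otimes D)\,\sM\Big].
\end{equation}
All matrices are taken at lag $n$ and act on one index each. The symbol $\operatorname{Sym}$ averages over permutations of the indices. The series converges geometrically.

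\begin{theorem}[Large-batch law]\label{thm:main}
Assume (A1)--(A3), and put $\sA=\sum_{ijk}\sT_{ijk}\mu_{ijk}$. The following hold for every $\delta>0$.

(i) Up to errors $O(B^{-5/2+\delta})$,
\begin{equation}\label{eq:law}
\av{v^{\otimes3}}=\frac{\mu}{B^2},\qquad \av\cA=\av{J_L}=\frac{\sA}{B^2},\qquad \eta^2\mathcal D_H=\frac{\sA+2\gamma_0\sT[\theta_*,\Phi]}{B^2}.
\end{equation}

(ii) Let $\gamma_0=0$, or let the model be fully invariant. Let a bar denote the average over modes with weights $h_k\Phi_k$. Then
\begin{multline}\label{eq:c}
c=1-\gamma\Big[\frac{\beta}{1-\beta}+\kappa-\frac{2\beta\overline R}{1-\beta^2}\Big]\\
+\frac{1}{B\Tr\sH\Phi}\Big[\sum_{ijk}\frac{1+\beta+\beta^2-2\beta(R_i+R_j+R_k)}{3(1-\beta^2)}\,\sT_{ijk}\mu_{ijk}-\frac14\sU[\Phi,\Phi]\Big]+O(B^{-3/2+\delta}).
\end{multline}
\end{theorem}

Here a matrix argument fills two slots of a tensor. The proof is in Appendix~\ref{app:proofs}. The right-hand sides contain only data at $\theta_*$. The constants in the errors depend on the model, on $\eta$ and on $\beta$. For a fully invariant model $\sT[\theta_*,\Phi]=-2\Tr\sH\Phi$. The decay part of $\mathcal D_H$ is then $-4\gamma$ times the update curvature $\av{m_{t+1}^\top H_tm_{t+1}}$, the value observed in \cite{itin}.

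We split the coefficient as
\[
\sA=\sA_{\rm con}+\sA_{\rm var}+\sA_{\rm skew}+\sA_{\rm geo}.
\]
The first three parts are the contributions of the three terms of \eqref{eq:mu} with all indices tangent. They describe conduction between modes, variation of the noise with position, and skewness. The geometric part collects the terms with a radial index. For additive noise with zero third moments and $\Ng=0$, only conduction remains.

\section{The sign of the transport}\label{sec:sign}

We call the noise \emph{ordered} if $\sS$ commutes with $\sH$ and, in a common eigenbasis, its eigenvalues satisfy $s_i\ge s_j$ whenever $h_i>h_j$. Isotropic noise is ordered. So is $\sS\propto\sH$, and so is any other nondecreasing function of $\sH$.

For a triple of tangent modes, not necessarily distinct, define
\[
W_1=\frac1{1+\beta}\sum_{n\ge0}\big[u_1(n+1)-u_1(n-1)\big]u_2(n)u_3(n),
\]
and define $W_2$, $W_3$ by permutation. Equation \eqref{eq:W} gives these sums as explicit rational functions of $\beta,p_1,p_2,p_3$. Individually they can have either sign.

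\begin{lemma}[Three-mode inequalities]\label{lem:three}
Let $0\le\beta<1$ and $1>R_1\ge R_2\ge R_3>0$. Then
\[
W_3\ge0,\qquad W_2+W_3\ge0,\qquad W_1+W_2+W_3=\frac{4}{1+\beta}\sum_{n\in\Z}\varphi_1(n)\varphi_2(n)\varphi_3(n)>0 .
\]
\end{lemma}

The proof is in Appendix~\ref{app:three}.

\begin{theorem}[Sign law]\label{thm:sign}
Let $\sS$ be positive definite on the tangent space.

(i) If $\sS$ commutes with $\sH$, then
\begin{equation}\label{eq:con}
\sA_{\rm con}=-\frac{\alpha^5}{(1-\beta^2)^2}\sum_{ijk}\frac{\sT_{ijk}^2\,s_is_js_k}{(1+p_i)(1+p_j)(1+p_k)}\Big(\frac{W_i}{s_i}+\frac{W_j}{s_j}+\frac{W_k}{s_k}\Big).
\end{equation}
The sum runs over tangent modes, and the $W$ belong to the triple $(i,j,k)$.

(ii) If the noise is ordered, every term of \eqref{eq:con} is nonpositive, for all $\eta$ and $\beta$ with $\max_kR_k<1$. In that case $\sA_{\rm con}<0$ unless $\sT$ vanishes on the tangent space.

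(iii) If the noise is not ordered, there are a symmetric tensor $\sT$ and stable values of $\eta,\beta$ for which $\sA_{\rm con}>0$.
\end{theorem}

\begin{proof}
(i) We have $u_k(n+1)-u_k(n-1)=(1+\beta)(1+p_k)D_k(n)$, since both sides solve \eqref{eq:rec} and agree at $n=0,1$. The matrix $K$ is diagonal, so \eqref{eq:diag} gives
\[
\sum_nD_iK_{jj}K_{kk}=\frac{\Phi_j\Phi_kW_i}{4(1+p_i)} .
\]
Insert $\Phi_k=2\alpha^2s_k/[(1-\beta^2)(1+p_k)]$ and symmetrize.

(ii) Label a triple so that $h_1\ge h_2\ge h_3$ and $s_1\ge s_2\ge s_3$. Then
\[
\sum_{i=1}^3\frac{W_i}{s_i}=\frac{W_1+W_2+W_3}{s_1}+\Big(\frac1{s_2}-\frac1{s_1}\Big)(W_2+W_3)+\Big(\frac1{s_3}-\frac1{s_2}\Big)W_3 ,
\]
which is positive by Lemma~\ref{lem:three}.

Part (iii) is proved in Appendix~\ref{app:small}.
\end{proof}

Only the first term of the last display survives for isotropic noise. It is the leading order of the irreversibility found in \cite{itin2}. The other two terms are driven by differences of inverse temperature between the modes.

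Every triple $(\sH,\sS,\sT)$ is realized by $\cL=\frac12\theta^\top\sH\theta+\frac16\sT[\theta,\theta,\theta]+\mathsf z\cdot\theta$ with Gaussian $\mathsf z$. Parts (ii) and (iii) therefore characterize the additive Gaussian noises whose transport is never positive at order $B^{-2}$.

Skewness can reverse the sign. For $\Ng=0$ and $\eta\to0$ at fixed $\beta$, the expansions \eqref{eq:small} give
\[
\sA=-\frac{\alpha^3}{1-\beta^3}\sum_{ijk}\sT_{ijk}\sM_{ijk}+O(\eta^4).
\]
In well-specified logistic regression, $\sS=\sH$ and $\sM=-\sT$. If $\sT\ne0$, the transport there is positive at small steps although the noise is ordered.

\section{Scale-invariant groups}\label{sec:geo}

\subsection{The geometric term}

\begin{proposition}[Geometric transport]\label{prop:geo}
Assume (A1)--(A3) with $\Ng\ge1$, and let $\sS$ commute with $\sH$. Put $\chi_{jk}=\sum_{n\in\Z}\beta^{|n|}\varphi_j(n)\varphi_k(n)$. Then, with $j$ and $k$ tangent,
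\begin{equation}\label{eq:geo}
\sA_{\rm geo}=-3\sum_a\frac1{r_a^2}\sum_{jk}(h_j+h_k)(P_a)_{jk}^2\,\Phi_j\Phi_k\,\chi_{jk}<0 .
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:proofs}. The groups may be coupled, and $\sS'$ and $\sM$ are arbitrary. The sign has a simple origin. By \eqref{eq:radial}, a run of long steps pushes the weights outwards. The curvature is smaller there, and the long steps carry the largest weight in $\cA$.

\subsection{Long memory and arbitrary noise}

With long memory, no assumption on the noise is needed for a generic spectrum. Write $\omega_k=2\arcsin\sqrt{R_k}$ for the mode frequencies. Write $\varpi_k=\Phi_k/\Tr\Phi$ for the share of mode $k$ in the squared step. At fixed edge ratios these shares do not depend on $\beta$.

\begin{corollary}[Long-memory limit]\label{cor:long}
Consider a fully invariant model with one group and distinct tangent curvatures, satisfying (A1)--(A3). Let $\beta\to1$ at fixed $\theta_*$ and fixed edge ratios, with $\gamma_0$ determined by $F=0$. If no three tangent frequencies, with repetitions allowed, satisfy $\omega_i\pm\omega_j\pm\omega_k\in2\pi\Z$, then
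\begin{equation}\label{eq:long}
\lim_{\beta\to1}\,\lim_{B\to\infty}\frac{\rho_H}{\gamma}=-6\,\frac{\sum_kh_k\varpi_k^2}{\sum_kh_k\varpi_k}.
\end{equation}
If resonances are present but $\sS_{kk}$ does not decrease with $h_k$, the upper limit is at most this value.
\end{corollary}

\begin{proof}
Let $\nu=1-\beta$. The step $\alpha=2(1+\beta)R_k/h_k$ stays bounded. The characteristic roots of \eqref{eq:rec} are $\sqrt\beta\,e^{\pm i\tilde\omega_k}$, with $\tilde\omega_k=\omega_k+O(\nu^2)$. Each tangent $D_k(n)$ is a combination of their $n$th powers with bounded coefficients. By \eqref{eq:K}, $K_{jk}(n)$ is such a combination with coefficients $O(\nu^{-1})$ for $j=k$ and $O(1)$ otherwise.

A sum over $n$ costs at most a factor $O(\nu^{-1})$. Hence all of \eqref{eq:mu} is $O(\nu^{-2})$, except the first term with both factors $K$ diagonal. The tangent part of that term is $\sA_{\rm con}$ for the noise $\operatorname{diag}(\sS_{kk})$. Without resonances it is $O(\nu^{-2})$, because the ratios of its geometric series stay away from $1$. For nondecreasing $\sS_{kk}$ it is nonpositive, by Theorem~\ref{thm:sign} and continuity.

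In the radial part the radial index sits on $D$, and \eqref{eq:euler} gives the couplings $-2h_k\delta_{jk}/r$. This part equals
\[
-\frac{3\alpha}{r^2}\sum_kh_k^2\Phi_k^2\sum_{n\ge0}\beta^nu_k(n)^2 .
\]
Since $u_k(n)=\beta^{n/2}[R_k^{-1/2}\sin((n+\frac12)\tilde\omega_k)+O(\nu)]$, the inner sum is $(4R_k\nu)^{-1}+O(1)$. The radial part is thus $-3(r^2\nu)^{-1}\sum_kh_k\Phi_k^2+O(\nu^{-2})$. Finally, \eqref{eq:law} and $F=0$ give
\[
\lim_{B\to\infty}\frac{\rho_H}{\gamma}=\frac{4\kappa r^2\sA}{\Tr\Phi\,\Tr\sH\Phi}.\qedhere
\]
\end{proof}

The limit \eqref{eq:long} does not depend on the anharmonicity of the angular loss. Nor does it depend on the skewness of the noise, its variation with position or its alignment with the Hessian.

\subsection{Weight decay on the quadratic sphere}

Take $\cL=\frac12\hat w^\top A\hat w+\mathsf z\cdot\hat w$ with $\hat w=w/r$. Here $A\succeq0$ has a simple zero eigenvalue, and $\mathsf z$ is centred, isotropic and Gaussian. For tangent $y$,
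\[
L(\theta_*+y)=\tfrac12y^\top\sH y\,(1-\|y\|^2/r^2)+O(\|y\|^6).
\]
Thus $\sT$ has no tangent part, and $-\frac14\sU[\Phi,\Phi]=r^{-2}(\Tr\sH\Phi\,\Tr\Phi+2\Tr\sH\Phi^2)$. Insert this and the terms of \eqref{eq:geo} into \eqref{eq:c}, and use $\Tr\Phi=2\kappa\gamma_0r^2$. The result is
\begin{equation}\label{eq:sphere}
c=\frac{1-\beta}{1-q}+\gamma\,\overline{\Big[\kappa+\frac{2\beta R_k}{1-\beta^2}+4\kappa\varpi_k\Big(1-\frac{1+\beta+\beta^2-4\beta R_k}{1-\beta^2}\,\chi_{kk}\Big)\Big]}+O(\gamma^{3/2-\delta}).
\end{equation}
The first term is the per-mode factor of \cite{itin}. The second is the correction left undetermined there. As the edge ratios tend to zero, $\chi_{kk}\to(1+\beta^3)/(1-\beta^3)$. With $d_\perp$ tangent modes, the coefficient of $\gamma$ then tends to
\begin{equation}\label{eq:simple}
\frac{1-\beta}{1+\beta}-\frac{4\beta}{d_\perp(1-\beta^2)} .
\end{equation}

Table~\ref{tab:compare} sets \eqref{eq:simple} beside the simulation values published in \cite{itin}. The two are close for $\beta\le0.5$. At long memory the formula has the observed sign and trends, but it is too large in magnitude. In that range \eqref{eq:simple} needs $R_k\ll(1-\beta)^2$. The spectra required to evaluate \eqref{eq:sphere} are not listed in \cite{itin}, so this is only a consistency check.

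\begin{table}[h]
\centering\small
\caption{Coefficient of $\gamma$ in $c-(1-\beta)/(1-q)$. The simulated values are quoted from check N5 of \cite{itin}, where the standard errors are 0.04--0.16.}\label{tab:compare}
\begin{tabular}{llrrrr}
\toprule
 & & $\beta=0$ & $0.5$ & $0.9$ & $0.95$\\
\midrule
$d_\perp=8$ & formula \eqref{eq:simple} & $1$ & $0$ & $-2.32$ & $-4.85$\\
 & reported in \cite{itin} & $0.96$ & $0.02$ & $-1.76$ & $-3.12$\\
$d_\perp=32$ & formula \eqref{eq:simple} & $1$ & $0.25$ & $-0.54$ & $-1.19$\\
 & reported in \cite{itin} & $1.03$ & $0.32$ & $-0.32$ & $-0.66$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}

Near a smooth minimum, the transport and the mixed term are both contractions of one tensor, the third moment of the update. This tensor can be computed at any stable step. Of the four resulting parts of the transport, two have a definite sign under natural conditions. Conduction is negative for ordered noise, and the geometric part is negative for commuting noise. A positive transport at order $B^{-2}$ therefore requires skewness, position-dependent noise or a violation of the ordering. Gaussian closures miss the effect, because they set this tensor to zero.

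\paragraph{Limitations.} Proposition~\ref{prop:exact} is exact. The other statements about the dynamics are asymptotic in $B$. Their errors are not uniform in the dimension, in the memory time or in the distance to the stability threshold. The assumptions admit weight normalization. They exclude batch statistics, rectified activations and flat directions other than the radial ones. The results thus offer a mechanism for the negative transport in the convolutional networks of \cite{itin}, but they do not prove that it operates there. Nor do they settle the origin of the positive transport reported there for narrow activations at $B=16$.

\paragraph{Open questions.} (1)~\emph{Does the sign law survive at finite noise strength?} For $J_L$ and isotropic Gaussian noise it does \cite{itin2}. (2)~\emph{Which part dominates in large networks?} The tensors in \eqref{eq:mu} can be estimated at a single checkpoint, so the four parts can be compared without following a trajectory.

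\appendix

\section{Proofs of the large-batch statements}\label{app:proofs}

Put $\epsilon=B^{-1/2}$. We write $Y\prec\epsilon^j$, or $Y=O_\prec(\epsilon^j)$, if $\Pr(|Y|>\epsilon^{j-\delta})=O(\epsilon^k)$ for all $\delta,k>0$, uniformly in time. Such bounds survive a union over the $\cN$ steps.

Write $\xi_t=\epsilon\zeta_t(\theta_t)$. The random field $\zeta_t$ is a normalized sum of $B$ independent centred fields, and it is independent of the past. By (A1) and Rosenthal's inequality, all moments of $\zeta_t$ and of its derivatives at a point of $\mathcal U$ are bounded uniformly in $B$. The same then holds at points determined by the past, and for the coefficients of integral Taylor remainders. Joint cumulants of order $j\ge2$ equal $\epsilon^{j-2}$ times those of a single example. The quantities averaged below have second moments bounded by a power of $B$. Hence $\prec$ bounds pass to expectations with a loss $\epsilon^{-\delta}$, and events of probability $O(\epsilon^k)$ for every $k$ can be ignored.

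\paragraph{Lemma~\ref{lem:confine}.} Write $\theta_t=\bar\theta_t+y_t$ with $\bar\theta_t=\theta_*+\Pi(\theta_t-\theta_*)$. The point $\bar\theta_t$ is a rescaling of $\theta_*$. It is therefore critical, and its Hessian and noise covariance vanish on the same radial space. Let $\mathsf u_t=(r_{a,t}^2-r_{*a}^2)_a$. Fix $\delta<1/4$, and let $t_*$ be the first time at which $\|y_t\|$ or $\|\mathsf u_t\|$ exceeds $\epsilon^{1-\delta}$. We work up to time $t_*$.

Before $t_*$ we have $g_t=\sH y_t+O(\epsilon^{2-2\delta})$. The tangent part of \eqref{eq:eom} is then a stable linear recursion with forcing $O_\prec(\epsilon)$, so $y_t\prec\epsilon$. By \eqref{eq:euler}, $\|\Pi(g_t+\xi_t)\|\le C\|y_t\|\,\|g_t+\xi_t\|\prec\epsilon^2$. The radial part of \eqref{eq:eom} now gives $\Pi v_t\prec\epsilon^2$, and hence $\Delta_{a,t}\prec\epsilon^2$.

To control $\mathsf u_t$ we use a corrector, as is usual in stochastic approximation \cite{bmp}. The pair $Z_t=(y_t,y_{t-1})$ satisfies
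\[
Z_{t+1}=\mathsf F(\bar\theta_t)Z_t-\alpha\epsilon\,(\zeta_t(\bar\theta_t),0)+O_\prec(\epsilon^2).
\]
Here $\mathsf F(\bar\theta)$ is the matrix of \eqref{eq:linear} at $\bar\theta$, which is uniformly stable near $\theta_*$. Let $f_a(Z_t)=\|P_a(y_t-y_{t-1})\|^2$, which equals $\|P_av_{t-1}\|^2+O_\prec(\epsilon^4)$. Let
\[
\hat f_{a,t}=\sum_{n\ge0}f_a\big(\mathsf F(\bar\theta_t)^nZ_t\big).
\]
This is a quadratic form in $Z_t$ whose coefficients are smooth in $\bar\theta_t$. Expanding $\hat f_{a,t+1}$ gives
\[
f_a(Z_t)=\epsilon^2\Tr P_a\Phi(\bar\theta_t)+\hat f_{a,t}-\hat f_{a,t+1}+M_{a,t+1}+O_\prec(\epsilon^3),
\]
where $M_{a,t+1}\prec\epsilon^2$ is a martingale difference.

Insert this into \eqref{eq:radial}. Absorb the increments of $\hat f_a$, $\Delta_a$ and $\|P_av\|^2$ into a variable $\tilde{\mathsf u}_t=\mathsf u_t+O_\prec(\epsilon^2)$. The remaining drift is $\epsilon^2F$. By (A3) and $\|\mathsf u_t\|^2\le\epsilon$,
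\[
\tilde{\mathsf u}_{t+1}=(I+\epsilon^2\mathsf J)\tilde{\mathsf u}_t+\kappa^{-1}M_{t+1}+O_\prec(\epsilon^3).
\]
We have $\|(I+\epsilon^2\mathsf J)^n\|\le Ce^{-c'\epsilon^2n}$ with $c'>0$. The last terms therefore accumulate to $O_\prec(\epsilon)$. By Burkholder's inequality, so do the martingale differences stopped at $t_*$. Thus both $y_t$ and $\mathsf u_t$ are $O_\prec(\epsilon)$ up to and including time $t_*$. It follows that $\Pr(t_*\le\cN+1)=O(\epsilon^k)$ for all $k$. \qed

\paragraph{Theorem~\ref{thm:main}.} \emph{Step 1: expansion of the update.} Let $N=\lceil\log^2B\rceil$. The times $t<2N$ contribute $O(\epsilon^{6})$ to averages of cubic quantities, so let $t\ge2N$. Put $x_s=\theta_s-\theta_*$ and $\varrho=\Pi x_{t-2N}\prec\epsilon$.

Let $X_s$ solve \eqref{eq:linear} with $\zeta_s=\zeta_s(\theta_*)$, starting from rest at time $t-2N$. It is independent of $\varrho$. For $s\ge t-N$ its moments differ from the stationary ones by less than any power of $\epsilon$. Lemma~\ref{lem:confine} and tangent stability give
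\[
x_s=\varrho+\epsilon X_s+O_\prec(\epsilon^2)\qquad(t-N\le s\le t+1).
\]
Since $g$ vanishes along the radial space, $\sT[\varrho,\varrho,\cdot]=0$. Let $\zeta'_s$ be the Jacobian of the noise field at $\theta_*$. Taylor expansion of \eqref{eq:eom} and variation of constants give
\begin{align}
v_t&=\epsilon V_t-\alpha\sum_{n=0}^ND(n)f_{t-n}+O_\prec(\epsilon^3),\label{eq:expand}\\
f_s&=\lambda\theta_*+\epsilon^2\big(\tfrac12\sT[X_s,X_s,\cdot]+\zeta'_sX_s\big)+\epsilon\big(\sT[\varrho,X_s,\cdot]+\zeta'_s\varrho\big).\notag
\end{align}

\emph{Step 2: the third moment.} By \eqref{eq:expand}, up to $O(\epsilon^{5-\delta})$,
\[
\E v_t^{\otimes3}=\epsilon^3\E V_t^{\otimes3}-3\alpha\epsilon^2\operatorname{Sym}\sum_n\E\big[D(n)f_{t-n}\otimes V_t\otimes V_t\big].
\]
Since $V_t=-\alpha\sum_nD(n)\zeta_{t-n}$, the first term is $\epsilon^4$ times the last term of \eqref{eq:mu}. The terms containing $\varrho$ are $\epsilon^3\varrho$ times third moments of the noise. These moments are $O(\epsilon)$, so the terms are negligible. The remaining fourth moments obey Wick's rule up to $O(\epsilon^2)$. There are three kinds of pairing.

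First, each factor $X$ in $\frac12\sT[X,X,\cdot]$ can pair with one $V$. The two such pairings give the first term of \eqref{eq:mu}.

Second, $\zeta'_{t-n}$ can pair with one $V$ and $X_{t-n}$ with the other. The first pairing produces $-\alpha D(n)$ times the covariance of $\zeta'$ and $\zeta$. Since $\E[\partial_i\zeta_j\,\zeta_k+\zeta_j\,\partial_i\zeta_k]=\sS'_{ijk}$, symmetrization gives the second term of \eqref{eq:mu}.

Third, the two factors $V$ can pair with each other. Note that $\zeta'_s$ is centred and independent of $X_s$. With $C=\E XX^\top$, the result is therefore proportional to
\[
\sum_nD(n)\big(\lambda\theta_*+\tfrac12\epsilon^2\sT[C,\cdot]\big).
\]
Now $\sum_nD(n)=\Pi/(1-\beta)$. By \eqref{eq:euler}, the scalar product of the bracket with $w_{*a}$ is $\lambda r_a^2-\epsilon^2\Tr P_a\sH C$. Multiplying \eqref{eq:linear} by $P_aX_t$ gives $2\alpha\Tr P_a\sH C=(1+\beta)\Tr P_a\Phi$. The scalar product thus vanishes, because $F_a=0$. This proves the first formula in \eqref{eq:law}.

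\emph{Step 3: the pair observables.} For $f\in C^5$, expansion about the midpoint of the step gives
\[
J_f=\nabla^3f(\theta_*)[v_t,v_t,v_t]+\epsilon^3\nabla^4f(\theta_*)[\varrho+\epsilon\bar X_t,V_t,V_t,V_t]+O_\prec(\epsilon^5),
\]
where $\bar X_t=\frac12(X_t+X_{t+1})$. The same expansion with $f=L$ holds for $\cA$. The term with $\varrho$ is negligible in the mean, as before.

By Wick's rule, the term with $\bar X$ has mean $3\epsilon^4\nabla^4f[\E\bar XV^\top,\Phi]+O(\epsilon^6)$. The symmetric part of $\E\bar XV^\top$ is half the increment of $\E XX^\top$, which is zero. Hence
\[
\av{J_f}=\epsilon^4\nabla^3f(\theta_*)[\mu]+O(\epsilon^{5-\delta}).
\]
This gives $\av\cA$ and $\av{J_L}$. Since $\eta m_{t+1}=-v_t-\gamma\theta_t$, we also have $\eta^2\mathcal D_H=\av\cA+2\gamma\av{\sT[\theta_*,v,v]}+O(\epsilon^{5-\delta})$. This completes (i).

\emph{Step 4: the ratio $c$.} On a window, \eqref{eq:exact} acquires boundary terms. They are increments of $L$, $\cG$, $g\cdot v$, $Hg\cdot v$ and $v^\top Hv$, divided by $\cN$. All are $O(\epsilon^{6-\delta})$. In addition,
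\[
\partial_{ijk}\cG(\theta_*)=(h_i+h_j+h_k)\sT_{ijk},\qquad \cE=\tfrac1{12}\sU[v,v,v,v]+O_\prec(\epsilon^5).
\]
Thus $\av\cE=\frac14\epsilon^4\sU[\Phi,\Phi]+O(\epsilon^{5-\delta})$. By \eqref{eq:diag}, up to $O(\epsilon^{3-\delta})$,
\[
\alpha^2(\Xi_H+\kappa B_H)=\epsilon^2(1-\beta^2)\Tr\sH\Phi,\qquad \alpha^2\kappa B_H=\epsilon^2(1-\beta^2)\,\overline R\,\Tr\sH\Phi .
\]
Divide \eqref{eq:exact} by the first of these. Use $\alpha h_k=2(1+\beta)R_k$ and $\kappa_q/\kappa=1+2\beta\gamma/(1-\beta^2)+O(\gamma^2)$. The result is \eqref{eq:c}. \qed

\paragraph{Proposition~\ref{prop:geo}.} We keep the notation of the last proof and put $\hat w_a=w_{*a}/r_a$. Up to $O_\prec(\epsilon^3)$, the increment of $r_a^2$ has two expressions:
\begin{align*}
\Delta_{a,t}&=2r_a\,\hat w_a\cdot v_t+2\epsilon^2\bar X_t^\top P_aV_t,\\
\Delta_{a,t}&=\epsilon^2\sum_{n=0}^{N-1}\beta^n\big[\|P_aV_{t-n}\|^2+\beta\|P_aV_{t-n-1}\|^2-(1+\beta)\Tr P_a\Phi\big].
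\end{align*}
The first follows from the definition of $\Delta_a$. The second follows from \eqref{eq:radial} and $F_a=0$.

Multiply both by $V_{j,t}V_{k,t}$ and apply Wick's rule. For commuting noise $\E\bar XV^\top$ is diagonal as well as antisymmetric, so it vanishes. We obtain
\[
\mu[\hat w_a,e_j,e_k]=(P_a)_{jk}\Phi_j\Phi_k\chi_{jk}/r_a .
\]
By \eqref{eq:euler}, $\sT[\hat w_a,e_j,e_k]=-(h_j+h_k)(P_a)_{jk}/r_a$. Entries of $\sT$ with two radial indices vanish. The three positions of the radial index give \eqref{eq:geo}.

By Fourier transformation, $\chi_{jk}$ is the value at zero of a convolution of three spectral densities. Each is positive almost everywhere, so $\chi_{jk}>0$. The inequality is strict because $\Tr P_a\Phi=2\kappa\gamma_0r_a^2>0$. \qed

\section{The three-mode sums}\label{app:three}

We prove Lemma~\ref{lem:three}.

\paragraph{Moment equations.} Let $A=\sum_{n\ge0}u_1(n)u_2(n)u_3(n)$. Let $A_i$ be the same sum with the $i$th factor taken at $n-1$. Let $A^i$ be the sum with the other two factors taken at $n-1$. With all three factors delayed, the sum is $A-1$. Put $c_i=(1+\beta)p_i$. Shifting $n$ and applying \eqref{eq:rec} gives, together with cyclic permutations,
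\begin{equation}\label{eq:stein}
\begin{aligned}
A^1-1&=c_1A-\beta A_1,\\
A_1+1&=c_2c_3A-\beta(c_2A_3+c_3A_2)+\beta^2A^1,\\
(1+\beta^3)(A-1)&=c_1c_2c_3A-\beta\sum_{\rm cyc}c_2c_3A_1+\beta^2\sum_{\rm cyc}c_1A^1 .
\end{aligned}
\end{equation}
By definition $(1+\beta)W_i=A^i-1-A_i$. Consequently
\[
8\sum_{n\ge0}\varphi_1\varphi_2\varphi_3=A-\sum_iA_i+\sum_iA^i-(A-1)=4+(1+\beta)\sum_iW_i .
\]
Since $\varphi_i(0)=1$, this is the identity in the lemma. The sum over $\Z$ is positive by the same convolution argument as for $\chi_{jk}$.

\paragraph{Solution.} For the two remaining inequalities, continuity lets us take $\beta>0$. Put $b=\beta+\beta^{-1}-1>1$ and $W_i=\frac{1-\beta}{\beta}\widetilde W_i$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the $p_i$. Define
\[
M=\begin{pmatrix}b&p_3&p_2\\p_3&b&p_1\\p_2&p_1&b\end{pmatrix},\qquad \mathbf d=\begin{pmatrix}p_1-p_2p_3\\p_2-p_1p_3\\p_3-p_1p_2\end{pmatrix},\qquad E=b-(b-3)\sigma_3-\sum_ip_i^2 .
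\]
The first line of \eqref{eq:stein} gives $A_i=p_iA-W_i$ and $A^i=1+p_iA+\beta W_i$. Substitution in the second line gives the first equation below. The third line gives the second equation, after a multiple of $\sum_ip_i(M\widetilde W-A\mathbf d-\mathbf 1)_i$ is subtracted:
\begin{equation}\label{eq:system}
M\widetilde W-A\,\mathbf d=\mathbf 1,\qquad (b-1)\,\mathbf d\cdot\widetilde W+EA=b+\sigma_1 .
\end{equation}
Its determinant is
\[
\Lambda=E\det M+(b-1)\,\mathbf d^\top\operatorname{adj}(M)\,\mathbf d .
\]
The system is equivalent to the original one for the eight sums. That system has the matrix $I-\mathsf F_1\otimes\mathsf F_2\otimes\mathsf F_3$, where $\mathsf F_i$ is the stable transfer matrix of \eqref{eq:rec}. Hence $\Lambda$ has no zero on the connected set $b>1$, $|p_i|<1$. It equals $b^4$ at $p=0$, so $\Lambda>0$.

With $\sigma=x+y$ and $\tau=xy$, define
\begin{align*}
N(z;x,y)={}&(1-\tau)b^3-(\sigma+2\tau)b^2+(2\tau-\sigma^2-\sigma\tau)b+\sigma^3-4\sigma\tau\\
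&+z\big[(\sigma+\sigma^2-2\tau)\,b(b+2)+\tau(\sigma+2)\big]-z^2\big[(1+\sigma+\tau)b+\sigma+2\tau\big].
\end{align*}
Cramer's rule gives
\begin{equation}\label{eq:W}
W_3=\frac{1-\beta}{\beta}\,\frac{(1+p_3)\,N(p_3;p_1,p_2)}{\Lambda}
\end{equation}
and its permutations. For a check by substitution in \eqref{eq:system}, the fourth unknown is given by
\begin{align*}
\Lambda A={}&b^4+\sigma_2b^3+(\sigma_1-\sigma_1^2+3\sigma_2-\sigma_1\sigma_2+3\sigma_3)b^2\\
&+(5\sigma_3-2\sigma_2-\sigma_1\sigma_2+\sigma_1\sigma_3)b+\sigma_1\sigma_3-\sigma_1^3+4\sigma_1\sigma_2-6\sigma_3 .
\end{align*}
The difference of two numerators factors:
\begin{gather*}
(1+y)N(y;x,z)-(1+x)N(x;y,z)=(y-x)(1+z)\Psi,\\
\Psi=b^3+(1+z+z\sigma)b^2+(2z+2z\sigma+\tau-\sigma^2-\sigma\tau)b+z^2+z\tau-2\sigma\tau-\sigma^2 .
\end{gather*}

\paragraph{Reduction to three faces.} Put $(x,y,z)=(p_1,p_2,p_3)$, so that $-1\le x\le y\le z\le1$. We claim that $N=N(z;x,y)\ge0$ and $\Psi\ge0$ on this set for $b\ge1$. The claim gives $W_3\ge0$ and $W_2\ge W_1$. If $W_2\ge0$, then $W_2+W_3\ge0$. If $W_2<0$, then $W_1<0$, and so $W_2+W_3>\sum_iW_i>0$. The lemma therefore follows from the claim.

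Both $N$ and $\Psi$ are affine in $\tau$. At fixed $z$ and $\sigma$, the extreme values of $\tau$ lie on the faces $x=-1$, $y=z$ or $x=y$. It suffices to check these.

\emph{The face $x=-1$.} Here $N=(1+y)\Psi$ and
\[
\Psi=(y+z)^2+(b-1)\big[(b+1)^2+(b+3)yz\big].
\]
The square bracket is at least $(b-1)(b+2)\ge0$.

\emph{The face $y=z$.} Here
\begin{align*}
N&=(b-x)\big\{(1-xz)b^2+(z^3+z^2-z-xz)b+(z-x)(x+z^2)\big\},\\
\Psi&=(b-x)\big\{b^2+[(1+x)(1+z)+z^2]b+z^2+2xz+2z+x\big\}.
\end{align*}
The first brace is concave in $x$. It equals $(1+z)(b+1)(b-1+z^2)$ at $x=-1$ and $(1-z^2)b(b-z)$ at $x=z$. The second brace increases with $b$. At $b=1$ it is affine in $x$, with the values $2z^2$ at $x=-1$ and $2(1+z)(2+z)$ at $x=1$. All four values are nonnegative.

\emph{The face $x=y$.} Here
\begin{align*}
N&=(1+x)(b-z)\big\{(1-x)b^2-2xb-2x^2+z(b+bx+2x)\big\},\\
\Psi&=z^2+z\big[(1+2x)b(b+2)+x^2\big]+b^3+b^2-x^2\big[(3+2x)b+4+4x\big].
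\end{align*}
The brace is affine in $z$. It equals $(1-x)b(b-x)$ at $z=x$ and $(1-x)(b^2+b+2x)$ at $z=1$. Thus $N\ge0$.

Next,
\[
\partial_b\Psi=3b^2+2b+2z(1+2x)(b+1)-x^2(3+2x).
\]
For $x\ge0$ this is at least $3b^2+2b-5\ge0$. For $x\le0$ we have $z(1+2x)\ge-1$ and $x^2(3+2x)\le1$, so it is at least $3b^2-3\ge0$. We may therefore set $b=1$. Then $\Psi$ has the two forms
\begin{align*}
\Psi&=(1-x)(2+5x+5x^2)+(z-x)(3+8x+x^2)+(z-x)^2\\
&=\big[z+\tfrac12(3+6x+x^2)\big]^2-\tfrac14(1+x)^2(1+34x+x^2).
\end{align*}
Every term of the first form is nonnegative for $x\ge-\frac13$. The second form is nonnegative for $x\le-\frac13$, where $1+34x+x^2<0$. \qed

\section{Small steps and the converse}\label{app:small}

Fix $0<\beta<1$ and let $\eta\to0$. The roots of \eqref{eq:rec} are $z_{k+}=1-\eta h_k+O(\eta^2)$ and $z_{k-}=\beta+O(\eta)$. We have $\Gamma_k(n)=(z_{k+}^n-z_{k-}^n)/(z_{k+}-z_{k-})$. Put $\vartheta_{jk}=h_j/(h_j+h_k)$. Summing the geometric series in \eqref{eq:K} gives
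\begin{equation}\label{eq:small}
D_k(n)\simeq z_{k-}^n-\frac{\eta h_k}{1-\beta}z_{k+}^n,\qquad K_{jk}(n)\simeq\eta^2\sS_{jk}\Big(\frac{\beta}{1+\beta}z_{j-}^n-\vartheta_{jk}z_{j+}^n\Big).
\end{equation}
Each coefficient is correct up to a factor $1+O(\eta)$. Hence $\eta^{-5}\sA_{\rm con}\to-3\mathcal Q_\beta(\sT)$, where
\begin{multline*}
\mathcal Q_\beta(\sT)=\sum\sT_{ijk}\sT_{ij'k'}\sS_{jj'}\sS_{kk'}\Big[\frac{h_j+h_k}{h_i+h_j+h_k}\vartheta_{jj'}\vartheta_{kk'}\\
-\frac{\beta(\vartheta_{jj'}+\vartheta_{kk'})}{(1+\beta)^2}+\frac{\beta^2}{(1+\beta)^2(1+\beta+\beta^2)}\Big].
\end{multline*}
This form is continuous at $\beta=1$. To prove Theorem~\ref{thm:sign}(iii) it suffices to find $\sT$ with $\mathcal Q_1(\sT)<0$. We then choose $\beta$ close to $1$, and afterwards $\eta$ small.

Let $\sT'$ have the entries $\sT'_{112}=\sT'_{121}=\sT'_{211}=1$ and no others. Suppose first that $\sS$ does not commute with $\sH$. After relabelling, $h_1\ne h_2$ and $\sS_{12}\ne0$. The formula gives
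\[
\mathcal Q_1(e_1^{\otimes3}+t\,\sT')=t\,\sS_{11}\sS_{12}\,\frac{h_2(h_2-h_1)}{3(h_1+h_2)(2h_1+h_2)}+O(t^2).
\]
This is negative for a small $t$ of the appropriate sign.

Suppose next that the matrices commute, but $h_1>h_2$ and $s_1<s_2$. Then
\[
\mathcal Q_1(\sT')=\frac{s_1(h_1-h_2)(s_1-s_2)}{6(2h_1+h_2)}<0 .
\]
These two cases cover all noise that is not ordered. \qed

\begin{thebibliography}{99}\small
\bibitem{itin} A.~Itin, Finite-step statistical mechanics of scale-invariant learning: spectral equations of state and curvature transport, arXiv:2610.38012, version of October 2026.
\bibitem{itin2} A.~Itin, revised version of \cite{itin}, dated 21 December 2026, Sections V and VI.
\bibitem{katsoulakis} M.~Katsoulakis, Y.~Pantazis and L.~Rey-Bellet, Measuring the irreversibility of numerical schemes for reversible stochastic differential equations, ESAIM Math. Model. Numer. Anal. 48 (2014).
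\bibitem{kunin} D.~Kunin et al., The limiting dynamics of SGD: modified loss, phase space oscillations, and anomalous diffusion, arXiv:2107.09133.
\bibitem{zhang} Y.~Zhang, N.~Yang and Y.~Tu, On the superlinear relationship between SGD noise covariance and loss landscape curvature, arXiv:2602.05600.
\bibitem{liu} K.~Liu, L.~Ziyin and M.~Ueda, Noise and fluctuation of finite learning rate stochastic gradient descent, ICML (2021), arXiv:2012.03636.
\bibitem{yaida} S.~Yaida, Fluctuation-dissipation relations for stochastic gradient descent, ICLR (2019).
\bibitem{dieuleveut} A.~Dieuleveut, A.~Durmus and F.~Bach, Bridging the gap between constant step size stochastic gradient descent and Markov chains, Ann. Statist. 48 (2020), arXiv:1707.06386.
\bibitem{li} J.~Li, Z.~Lou, S.~Richter and W.~B.~Wu, Stochastic gradient descent: a nonlinear time series perspective, arXiv:2610.20894.
\bibitem{lee} Y.~Lee, J.~Zummo and W.~B.~Wu, A nonlinear time-series theory for constant-step SGD with momentum, arXiv:2610.16034.
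\bibitem{schmid} C.~Schmid and J.~M.~Murray, Stochastic learning flow: moment equations for stochastic gradient descent at finite step size, arXiv:2611.00473.
\bibitem{peierls} R.~Peierls, Zur kinetischen Theorie der W\"armeleitung in Kristallen, Ann. Phys. 395 (1929) 1055.
\bibitem{zakharov} V.~E.~Zakharov, V.~S.~L'vov and G.~Falkovich, \emph{Kolmogorov Spectra of Turbulence I}, Springer (1992).
\bibitem{lefevere} R.~Lefevere and A.~Schenkel, Perturbative analysis of anharmonic chains of oscillators out of equilibrium, arXiv:math-ph/0303050.
\bibitem{dymov} A.~Dymov, Nonequilibrium statistical mechanics of weakly stochastically perturbed system of oscillators, arXiv:1501.04238.
\bibitem{wan} R.~Wan, Z.~Zhu, X.~Zhang and J.~Sun, Spherical motion dynamics, NeurIPS (2021), arXiv:2006.08419.
\bibitem{liwangyu} Z.~Li, T.~Wang and D.~Yu, Fast mixing of stochastic gradient descent with normalization and weight decay, NeurIPS (2022).
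\bibitem{bmp} A.~Benveniste, M.~M\'etivier and P.~Priouret, \emph{Adaptive Algorithms and Stochastic Approximations}, Springer (1990).
\end{thebibliography}

\end{document}
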